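\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\chif}{\overline{\chi}_f}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the linear programming bounds\\ for index coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blasiak, Kleinberg and Lubetzky attached linear programs with values $b_1\le\dots\le b_n$ to every Index Coding instance with $n$ messages. Their main theorem states that the broadcast rate $\beta$ lies between $b_2$ and $b_n$, that it can differ from either one, and that for graphs $b_1$ and $b_n$ are the independence number and the fractional clique-cover number. The deepest assertion is that $b_2<\beta$ can occur, and the earlier proofs of this go through non-Shannon information inequalities.

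We give a short, self-contained proof of the whole theorem. For the separation we construct an instance on ten messages with $b_2=6$ and $\beta\ge 25/4$. The bound on $\beta$ uses no entropy: it follows by counting one set in two ways, with one application each of the Cauchy--Schwarz and AM--GM inequalities. The top level of the hierarchy is identified by a single change of variables.
\end{abstract}

\section{Introduction}

Index Coding, which originates with Birk and Kol~\cite{BK}, asks how short a broadcast can be when each listener already holds part of the data. An instance $G$ consists of a set $V$ of $n\ge2$ \emph{messages} and a collection of \emph{receivers}. A receiver is a pair $(v,N)$ with $v\in V$ and $N\subseteq V\setminus\{v\}$; it wants $v$ and knows the messages in $N$. Let $\Sigma=\{0,1\}^t$, and write $x_S$ for the restriction of $x\in\Sigma^V$ to $S\subseteq V$. An \emph{index code} of length $\ell$ is a map $\phi:\Sigma^V\to\{0,1\}^\ell$ such that, for every receiver $(v,N)$, the value $x_v$ is a function of $\phi(x)$ and $x_N$. With $\beta_t(G)$ denoting the least possible $\ell$, the \emph{broadcast rate} is
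\begin{equation}
\beta(G)=\lim_{t\to\infty}\frac{\beta_t(G)}{t}=\inf_t\frac{\beta_t(G)}{t}\,.
\end{equation}
An undirected graph is viewed as the instance in which each vertex wants its own message and knows those of its neighbors. We write $\alpha(G)$ for its independence number and $\chif(G)$ for its fractional clique-cover number.

\subsection{History of the problem}

Early bounds on $\beta$ came from graph parameters and scalar codes~\cite{BK,BBJK,AHLSW}. Blasiak, Kleinberg and Lubetzky~\cite{BKL,BKL11} bounded it by linear programs instead. The program $\cB_2$, built from Shannon's inequalities, gives a lower bound, and adding higher-order analogues of submodularity eventually turns it into an upper bound.

Showing that $\cB_2$ is not always tight requires an argument beyond Shannon's inequalities. The example announced in~\cite{BKL} comes from the V\'amos matroid. It follows the Network Coding construction of Dougherty, Freiling and Zeger~\cite{DFZ}, which rests on the non-Shannon inequality of Zhang and Yeung~\cite{ZY}. Sun and Jafar~\cite{SJ} found examples with very few receivers, including one with a single receiver per message, where $b_2=5/2$ and the same inequality gives $\beta\ge28/11$. Baber \emph{et al.}~\cite{BCDRV} found by computer an undirected graph on which Shannon's inequalities are not tight for the closely related guessing number. Recently Nieuwboer and Pathirana~\cite{NP} gave a direct proof of the group-theoretic form of the Zhang--Yeung inequality, by counting in subgroups and computing in the group algebra.

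\subsection{A counting proof of the hierarchy theorem}

We prove Theorem~1 of~\cite{BKL} in full. The programs are recalled in Section~\ref{sec:def}.

\begin{maintheorem}[Blasiak, Kleinberg and Lubetzky]\label{thm:main}
For every instance $G$ with $n$ messages, each of the linear programs $\cB_1,\dots,\cB_n$ is a relaxation of the later ones, and their values $b_1\le\dots\le b_n$ have the following properties.
\begin{enumerate}
\item[(i)] $b_2\le\beta\le b_n$, and each inequality is strict for some instance.
\item[(ii)] If $G$ is a graph, then $b_1=\alpha(G)$ and $b_n=\chif(G)$.
\end{enumerate}
\end{maintheorem}

The main simplification is in the separation $b_2<\beta$. Instead of proving an information inequality and then estimating its terms on an instance, we design the instance so that a direct count suffices. We take the message vectors that produce one fixed broadcast, splice them in pairs along six coordinates, and bound the number of spliced vectors from both sides.

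Two ideas behind this argument are borrowed. Splicing is the counting form of the copy construction of Zhang and Yeung~\cite{ZY}, which Mat\'u\v{s}~\cite{Matus} studied as self-adhesivity; see~\cite{Csirmaz} for a survey. Making two incompatible demands on the lines of one plane is familiar from matroids that have no amalgam~\cite{PT,Oxley}. Our contribution is the instance that combines the two, and the resulting count.

The other simplification concerns $b_n$. In~\cite{BKL} it is analyzed through a chain of lemmas on coverage functions and a matrix inversion using Kronecker products. We replace these by the single identity~\eqref{eq:diff}. This is an application of M\"obius inversion, whose connection with coverage functions is well known; see, e.g.,~\cite{CH}. Claims~\ref{cl:b1}--\ref{cl:code} and~\ref{cl:cycle} use the constructions of~\cite{BKL}, with shorter verifications. The only outside facts we need are the basic properties of entropy and the existence of rational optima for rational linear programs.

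\section{The linear programs and the broadcast rate}

\subsection{The hierarchy}\label{sec:def}

We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. Write $S\rightsquigarrow T$ if $S\subseteq T$ and every $v\in T\setminus S$ has a receiver $(v,N)$ with $N\subseteq S$. For $X:2^V\to\mathbb{R}$ and disjoint $R,Z\subseteq V$, put
\[
\partial_R X(Z)=\sum_{T\subseteq R}(-1)^{|R\setminus T|}X(Z\cup T)\,.
\]
In particular, $\partial_vX(S)=X(S+v)-X(S)$ for $v\notin S$.

\begin{definition}[\cite{BKL}]
For $1\le k\le n$, the value $b_k$ of the program $\cB_k$ is the minimum of $X(\emptyset)$ subject to
\[
\begin{array}{lll}
X(V)\ge n,\quad X(\emptyset)\ge0, & & \text{(initialize, non-negativity)}\\[2pt]
0\le X(T)-X(S)\le|T\setminus S| & \text{for } S\subseteq T, & \text{(monotonicity, slope)}\\[2pt]
X(T)\le X(S) & \text{for } S\rightsquigarrow T, & \text{(decode)}\\[2pt]
\partial_RX(Z)\le0 & \text{for } 2\le|R|\le k,\ Z\cap R=\emptyset. & \text{(submodularity)}
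\end{array}
\]
\end{definition}

Increasing $k$ only adds constraints, so $b_1\le\dots\le b_n$. Non-negativity follows from the initialize and slope constraints, and we ignore it from now on. Since one can pass from $S$ to $T$ by adding one message at a time, the two middle rows are equivalent to
\begin{align}
0\le\partial_vX(S)&\le1 &&\text{for all } v\notin S,\label{eq:slope}\\
\partial_vX(S)&\le0 &&\text{for every receiver $(v,N)$ and all } N\subseteq S\subseteq V-v.\label{eq:decode}
\end{align}
The submodularity constraints with $|R|=2$ say that $\partial_vX(S)$ is non-increasing in $S$.

\begin{definition}
A (strong) \emph{hyperclique} is a nonempty set $K\subseteq V$ such that $K\subseteq N+v$ for every receiver $(v,N)$ with $v\in K$. Given weights $w(K)\ge0$ on the hypercliques, the \emph{load} of $v$ is $\sum_{K\ni v}w(K)$. We call $w$ a \emph{cover} if every message wanted by some receiver has load at least $1$, and a \emph{tight cover} if in addition no load exceeds $1$. Let $\chif(G)$ be the minimum of $\sum_Kw(K)$ over all covers.
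\end{definition}

In a graph the hypercliques are the cliques, so the two meanings of $\chif$ agree. The minimum is always attained by a rational tight cover. Indeed, start from a rational optimum, and whenever $v$ has load above $1$, move the excess weight from sets $K\ni v$ to the sets $K-v$, discarding it if $K-v=\emptyset$. This changes no other load and does not increase the total weight.

\subsection{Proof of Theorem~\ref{thm:main}}

Claims~\ref{cl:b1}--\ref{cl:bn} give part~(ii) and the inequalities of part~(i). Claims~\ref{cl:cycle}--\ref{cl:count} show that both inequalities can be strict.

\subsubsection{The levels $b_1$, $b_2$ and $b_n$}

\begin{claim}\label{cl:b1}
Every graph satisfies $b_1=\alpha(G)$.
\end{claim}
\begin{proof}
If $I$ is independent then $V\setminus I\rightsquigarrow V$, so any feasible $X$ has $n\le X(V)\le X(V\setminus I)\le X(\emptyset)+n-|I|$. Thus $b_1\ge\alpha(G)$. Conversely, let $X(S)=|S|+\alpha(G-S)$, so that $X(V)=n$ and $X(\emptyset)=\alpha(G)$. Deleting a vertex lowers the independence number by $0$ or $1$, and by $1$ if the vertex is isolated. This gives~\eqref{eq:slope} and~\eqref{eq:decode}.
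\end{proof}

\begin{claim}\label{cl:b2}
Every instance satisfies $b_2\le\beta$.
\end{claim}
\begin{proof}
Let $\phi$ be a code of length $\ell$, let $x$ be uniform in $\Sigma^V$, and set $X(S)=H(\phi(x),x_S)/t$, where $H$ is entropy in bits. Then $X(V)=n$. The increment $\partial_vX(S)=H(x_v\mid\phi(x),x_S)/t$ lies in $[0,1]$, is non-increasing in $S$, and vanishes if $S\supseteq N$ for a receiver $(v,N)$. Hence $X$ is feasible for $\cB_2$, and $b_2\le X(\emptyset)\le\ell/t$.
\end{proof}

\begin{claim}\label{cl:code}
Every instance satisfies $\beta\le\chif(G)$.
\end{claim}
\begin{proof}
Take an optimal rational tight cover $w$, and choose $t$ so that every $t\,w(K)$ is an integer. In each $x_v$ mark off disjoint segments, one of $t\,w(K)$ bits for each hyperclique $K\ni v$. If $v$ is wanted, these segments exhaust $x_v$. For each $K$, broadcast the XOR of its segments; this takes $t\,\chif(G)$ bits in all. For every $K\ni v$, a receiver $(v,N)$ knows all messages in $K-v$, so it recovers every segment of $x_v$.
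\end{proof}

\begin{claim}\label{cl:bn}
Every instance satisfies $b_n=\chif(G)$.
\end{claim}
\begin{proof}
Every $X:2^V\to\mathbb{R}$ can be written uniquely as
\[
X(S)=X(\emptyset)+|S|-\sum_{\emptyset\ne K\subseteq S}w(K)
\]
with real coefficients $w(K)$: solve for $w(S)$ by induction on $|S|$. Let $R\ne\emptyset$. Applied to the function $S\mapsto\one[K\subseteq S]$, the operator $\partial_R$ gives $\one[R\subseteq K\subseteq R\cup Z]$, since it takes one difference in each coordinate of $R$. As $|S|=\sum_v\one[v\in S]$, we get
\begin{equation}\label{eq:diff}
\partial_RX(Z)=\one[\,|R|=1\,]-\sum_{K:\ R\subseteq K\subseteq R\cup Z}w(K)\,.
\end{equation}
The slope and submodularity constraints of $\cB_n$ say exactly that all the sums in~\eqref{eq:diff} are non-negative. This is equivalent to $w\ge0$, because for $Z=\emptyset$ the sum is $w(R)$. Given $w\ge0$, monotonicity is most restrictive at $S=V-v$ and~\eqref{eq:decode} is most restrictive at $S=N$. These constraints therefore become
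\[
\sum_{K\ni v}w(K)\le1\ \text{ for every } v,
\qquad
\sum_{K:\ v\in K\subseteq N+v}w(K)\ge1\ \text{ for every receiver }(v,N).
\]
Together they say that $w$ is supported on hypercliques and is a tight cover. Finally, $X(V)\ge n$ reads $X(\emptyset)\ge\sum_Kw(K)$. So $\cB_n$ minimizes the weight of a tight cover.
\end{proof}

\subsubsection{Both bounds can be strict}

\begin{claim}\label{cl:cycle}
The instance on $V=\{1,2,3\}$ with receivers $(1,\{2\})$, $(2,\{3\})$ and $(3,\{1\})$ has $\beta\le2$ and $b_3=3$.
\end{claim}
\begin{proof}
The broadcast $(x_1\oplus x_2,\,x_2\oplus x_3)$ and any one message reveal all three. The only hypercliques are singletons, so $b_3=3$ by Claim~\ref{cl:bn}.
\end{proof}

We now define an instance $G^*$ with $b_2<\beta$. Its ten messages form five disjoint pairs $A,B,C,D,E$. Call the following six sets \emph{blocks}:
\[
F=A\cup B\cup C,\qquad A\cup D,\quad B\cup D,\quad C\cup D,\qquad A\cup E,\quad B\cup E.
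\]
Two distinct blocks share at most two messages, and $C\cup E$ lies in no block. The receivers are all pairs $(v,N)$ with $v\notin N$ such that
\begin{enumerate}
\item[(R1)] $|N|\ge3$ and $N+v$ lies in a block, or
\item[(R2)] $|N|\ge4$ and $N$ lies in no block.
\end{enumerate}

\begin{remark*}
The following picture motivates $G^*$ but is not used in the proofs. Think of the pairs as lines in projective $3$-space and of the blocks as planes. The lines $D$ and $E$ both cross the plane $F$ at the point $A\cap B$. Since $D$ meets $C$, that point lies on $C$, and so $E$ meets $C$ as well. We have left out the block $C\cup E$. The program $\cB_2$ tolerates this omission, but actual codes pay for it.
\end{remark*}

\begin{claim}\label{cl:lp}
The instance $G^*$ satisfies $b_2=6$.
\end{claim}
\begin{proof}
First, if $(v,N)$ is a receiver and $N\subseteq S\subseteq V-v$, then $(v,S)$ is a receiver. This is clear under (R2). Under (R1), the block containing $N+v$ is the only block containing $N$. So either $S$ lies in that block and (R1) applies, or $S$ lies in no block, has size at least $4$, and (R2) applies.

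Now let $X(S)=6+\rho(S)$, where
\[
\rho(S)=\begin{cases}\min(|S|,3)&\text{if $S$ lies in a block,}\\ \min(|S|,4)&\text{otherwise.}\end{cases}
\]
(This is the rank function of a paving matroid.) If $|S|\le2$, adding $v\notin S$ raises $\rho$ by $1$. If $\rho(S)=3$, it raises $\rho$ by $1$ unless $S+v$ lies in a block. If $\rho(S)=4$, it changes nothing. Thus $\partial_vX(S)$ is $0$ when $(v,S)$ is a receiver and $1$ otherwise. By the first paragraph, this increment is non-increasing in $S$ and satisfies~\eqref{eq:slope} and~\eqref{eq:decode}. Since $X(V)=10$, we obtain $b_2\le6$. Conversely, $C\cup E\rightsquigarrow V$, so every feasible $X$ has $10\le X(C\cup E)\le X(\emptyset)+4$.
\end{proof}

\begin{claim}\label{cl:count}
The instance $G^*$ satisfies $\beta\ge25/4$.
\end{claim}
\begin{proof}
Fix a code of length $\ell$ and put $q=|\Sigma|=2^t$. Some broadcast value is shared by a set $\Omega\subseteq\Sigma^V$ of at least $q^{10}/2^\ell$ message vectors. Say that $S$ \emph{determines} $T$ on a set of vectors if any two of them that agree on $S$ also agree on $T$. Since all receivers decode correctly, the following hold on $\Omega$: any three messages of a block determine that block, and any set of four or more messages that lies in no block determines $V$.

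For $x,y\in\Omega$ with $x_F=y_F$, the \emph{splice} of $(x,y)$ is the vector $z\in\Sigma^V$ that agrees with $x$ on $F\cup D$ and with $y$ on $F\cup E$. Let $\Gamma$ be the set of all splices.

\smallskip\noindent\emph{There are many splices.}
Each of $F\cup D$ and $F\cup E$ determines $V$ on $\Omega$, so distinct ordered pairs $(x,y)$ have distinct splices. On $\Omega$ the restriction $x_F$ takes at most $q^3$ values, because $F$ is a block. By Cauchy--Schwarz,
\begin{equation}\label{eq:many}
|\Gamma|=\sum_{f\in\Sigma^F}\big|\{x\in\Omega:x_F=f\}\big|^2\ \ge\ |\Omega|^2/q^3.
\end{equation}

\smallskip\noindent\emph{There are few splices.}
The sets $\Gamma$ and $\Omega$ have the same projection to $F\cup D$, and the same projection to $F\cup E$. Each block lies within one of these two sets. Hence on $\Gamma$ it is still true that three messages of a block determine the block, and that $C\cup E$ determines $F$.

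For $s\in\Sigma^{D\cup E}$, let $\Gamma_s=\{z\in\Gamma:z_{D\cup E}=s\}$, and let $A_s$ and $B_s$ be the projections of $\Gamma_s$ to $A$ and to $B$. Fix messages $c\in C$, $d\in D$ and $e\in E$. On $\Gamma$ we have three bounds.
\begin{itemize}
\item $D+c$ determines $C$, and $C\cup E$ determines $F$. So a vector of $\Gamma_s$ is specified by $z_c$, and $|\Gamma_s|\le q$.
\item $A\cup B$ determines $C$. So $|\Gamma_s|\le|A_s|\,|B_s|$.
\item $A+d$ determines $D$, and $A+e$ determines $E$. So the projection of $\Gamma$ to $A\cup D\cup E$ has at most $q^4$ elements, that is, $\sum_s|A_s|\le q^4$. Likewise $\sum_s|B_s|\le q^4$.
\end{itemize}
Take the geometric mean of the first two bounds, apply AM--GM, and sum using the third:
\begin{equation}\label{eq:few}
|\Gamma|\ \le\ \sum_s\sqrt{q\,|A_s|\,|B_s|}\ \le\ \sqrt q\,\sum_s\frac{|A_s|+|B_s|}{2}\ \le\ q^{9/2}.
\end{equation}

Together,~\eqref{eq:many} and~\eqref{eq:few} give $|\Omega|\le q^{15/4}$. Therefore $2^\ell\ge q^{10-15/4}$, that is, $\ell/t\ge25/4$.
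\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open problems}

\begin{itemize}
\item We have not determined $\beta(G^*)$. Is the bound $25/4$ tight?
\item The instance $G^*$ has $\beta/b_2\ge25/24$. The question of the largest possible gap between these parameters was raised in~\cite{BKL}. How large a ratio can be certified by splicing once?
\item Each message of $G^*$ is wanted by many receivers. Is there an undirected graph for which $b_2<\beta$ follows from an equally short count?
\end{itemize}

\end{document}
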